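\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ImPi}{\mathrm{Im}\,\Pi}
\newcommand{\tr}{\mathrm{tr}\,}

\title{\bf Dark Matter Production from Bubble Collisions\\ to All Orders in the Wall Field:\\ Exact Spectra and a Bound on ``Baby-Zillas''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colliding ultrarelativistic bubble walls can produce particles much heavier than the field that drives the phase transition. Current calculations keep either one insertion of the wall field or one quantum from each wall. We solve the problem to all orders in the classical wall field, in the limit of large boost. For scalars and fermions, and for any potential, it reduces to an ordinary differential equation with an explicit initial condition. For heavy scalars, fermions and Abelian gauge bosons we obtain closed-form spectra, which depend on one cross ratio of the masses in the four regions bounded by the walls. The parton model is the first term in their expansion. For a heavy sector of any spin coupled through the Higgs portal, we derive a sum rule that fixes the rate in terms of the universal shift of the Higgs couplings. Unitarity then implies that direct production in electroweak bubble collisions cannot supply the observed density of multi-TeV WIMPs, and falls short by more than three orders of magnitude for ``baby-zillas''.
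\end{abstract}

\section{Introduction}

Thermal freeze-out ties the abundance of dark matter (DM) to its annihilation cross section, and unitarity then limits the DM mass to roughly $100$ TeV \cite{GK}. A first-order phase transition offers a way around this limit. Its bubble walls can reach a Lorentz factor $\gamma\gg1$, and collisions of walls with rest-frame thickness $l$ probe energies up to $\gamma/l$.

Building on \cite{WW}, Falkowski and No \cite{FN} applied this idea to the electroweak (EW) transition. They treated the Fourier modes of an elastic or inelastic collision profile as decaying off-shell Higgs quanta. They found that elastic collisions could produce all of the DM as vector bosons, either multi-TeV WIMPs or \emph{baby-zillas} of mass $10^6$--$10^8$ GeV. The method was developed further in \cite{KR,MS,GLPS}.

This picture has recently been revised. An and Jiang \cite{AJ} showed that the Fourier transform of the colliding field falls as $\chi^{-2}$ at large virtuality $\chi$, one power faster than in the elastic ansatz. Their rate keeps one insertion of the field. Ghoshal, Pal and Strumia \cite{GPS} showed that the off-shell rate depends on the gauge and on the field parametrization. They replaced it with a parton model, in which one quantum from each wall scatters on shell (see also \cite{CT}). The parton rate is enhanced by $\ln\gamma$, but this logarithm comes from the highly occupied soft modes of the walls. Ref.~\cite{GPS} expects significant saturation corrections there, does not compute them, and presents the logarithmic term as an estimate. The expansion parameter is the mass jump across a wall divided by the mass. It equals one whenever the particle gets its mass from the transition.

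In this paper we compute the logarithmic term with any number of quanta taken from each wall. Let $M_0$ be the mass of the particle ahead of the walls, $M_{1,2}$ its masses in the two bubbles, and $M_3$ its mass just after the walls cross. For transverse momentum $k$, define
\be\label{zeta}
\zeta\equiv e^{a+ib}=\frac{(M_1+ik)(M_2+ik)}{(M_0+ik)(M_3+ik)} .
\ee
We find that the number of heavy particles per unit area, rapidity and internal state is
\be\label{main}
\frac{dN}{dA\,dy}=\int\!\frac{d^2k}{(2\pi)^2}\,n,\qquad
n_{0}=\frac{a\coth a-1}{2\pi^2},\qquad
n_{1/2}=\frac{1}{2\pi^2}\left(1-\frac{a\cos b}{\sinh a}\right)
\ee
for spin $0$ and $1/2$. The gauge-invariant result for spin $1$ is (\ref{W1}). We then return to the scenarios of \cite{FN} and bound their yield in a way that does not depend on the spin or self-interactions of the DM.

Matching solutions across the light cone is a technique we borrow from heavy-ion physics \cite{KMW,BM,GKL} and colliding gravitational waves \cite{DV}. Boost eigenmodes were used for a single bubble in \cite{YTS}. To our knowledge, the spectra, the sum rule for the production rate and the bound are new.

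Section~2 describes the collision and propagates a quantum field through it. Section~3 derives the spectra and compares them with earlier results. Section~4 treats the Higgs portal, Section~5 applies it to DM, and Section~6 concludes. Two appendices contain the adiabatic limit and some integrals.

\section{Particle Production at a First-Order Phase Transition}

\subsection{Bubble Collisions at Large Boost}

Let $\phi$ be the canonically normalized field driving the transition, $U(\phi)$ its potential, and $m\sim1/l$ its mass scale. Locally the walls are planar, and we choose a frame in which they collide head-on. With $u=t-z$ and $w=t+z$, they lie at $u=0$ and $w=0$ as $\gamma\to\infty$. They divide spacetime into four wedges:
\begin{center}
\begin{tabular}{cll}
0 & $u<0,\ w<0$ & false vacuum $\phi_0$\\
1 & $u>0,\ w<0$ & first bubble, $\phi_1$\\
2 & $u<0,\ w>0$ & second bubble, $\phi_2$\\
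3 & $u>0,\ w>0$ & future of the collision
\end{tabular}
\end{center}
Integrate the field equation $4\partial_u\partial_w\phi=-U'$ over a rectangle with one corner in each wedge and one side of length $O(l/\gamma)$. The right-hand side vanishes as $\gamma\to\infty$. On the boundary of wedge~3 the field therefore takes the free-passage value \cite{HMS,GHLY}
\be\label{free}
\phi_3=\phi_1+\phi_2-\phi_0 .
\ee
These data are boost invariant, so inside the wedge $\phi$ depends only on $\tau=\sqrt{uw}$ \cite{JKT}:
\be\label{trap}
\ddot\phi+\frac{\dot\phi}{\tau}+U'(\phi)=0,\qquad \phi=\phi_3-\tfrac14U'(\phi_3)\,\tau^2+\dots
\ee
Whether the collision is elastic or inelastic is decided only later, at $\tau\sim1/m$.

We treat $\phi$ as classical and quantize the produced field in this background, without expanding in its mass $M(\phi)$. This sums all insertions of the walls. It omits radiative corrections, backreaction and the thermal plasma.

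\subsection{Propagation Through the Collision}

Consider first a real scalar $X$ with transverse momentum $k$ and transverse mass $\mu=\sqrt{M^2+k^2}>0$. It obeys
\be\label{KG}
(4\partial_u\partial_w+\mu^2)X=0 .
\ee
Since $\mu^2$ is bounded, $X$ is continuous across a thin wall, whatever its profile. Massive wave packets carry no flux through null infinity, so they all start in wedge~0 and end in wedge~3. The initial vacuum is defined by the modes
\be
X=e^{-i(pu+qw)},\qquad p=\tfrac12\mu_0e^{y},\quad q=\tfrac12\mu_0e^{-y}.
\ee
Continuity fixes their extension into the two bubbles:
\be\label{side}
X_1=e^{-i(p'u+qw)},\qquad X_2=e^{-i(pu+q'w)},\qquad p'=\frac{\mu_1^2}{4q},\quad q'=\frac{\mu_2^2}{4p}.
\ee
The data entering wedge~3 are thus $e^{-ip'u}$ on $w=0$ and $e^{-iq'w}$ on $u=0$. These are the boundary values of a single plane wave $e^{-i(p'u+q'w)}$, whose transverse mass is
\be\label{mustar}
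\mu_*=2\sqrt{p'q'}=\frac{\mu_1\mu_2}{\mu_0}.
\ee
\emph{The field therefore enters the future light cone in the vacuum state of a free field of transverse mass $\mu_*$.} This is the whole effect of the incoming walls.

To follow the field inside the cone, set $w=\tau e^\eta$, $u=\tau e^{-\eta}$, and Fourier transform the modes in $y$. They become $e^{i\nu\eta}f_\nu(\tau)$, with
\be\label{ODE}
\ddot f_\nu+\frac{\dot f_\nu}{\tau}+\Big[\frac{\nu^2}{\tau^2}+k^2+M^2(\phi(\tau))\Big]f_\nu=0,\qquad
f_\nu=h_\nu(\mu_*\tau)+O(\tau^2),
\ee
where $h_\nu(x)=\frac{\sqrt\pi}{2}e^{\pi\nu/2}H^{(2)}_{i\nu}(x)$ is the transform of a positive-frequency plane wave. Once the mass has settled, $f_\nu=\cA_\nu h_\nu(\mu_\infty\tau)+\cB_\nu h^*_\nu(\mu_\infty\tau)$, and the function $n$ in (\ref{main}) is
\be\label{nexact}
n=\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\,|\cB_\nu|^2 .
\ee
Eqs.~(\ref{trap}), (\ref{ODE}) and (\ref{nexact}) solve the problem for any potential and any size of the mass jump.

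The thin-wall limit applies while all the light-cone momenta are well below $\gamma/l$. Beyond that, production is cut off by the smoothness of the walls. The spectrum is therefore a plateau in rapidity, of length
\be\label{Ylog}
Y=2\ln\frac{\gamma}{l\mu}+O(1).
\ee
We compute its height, which is the coefficient of the leading logarithm.

\section{Spectra of Heavy Particles}

Heavy particles are created at $\tau\sim1/\mu$, before $\phi$ has moved. Appendix~A shows, for scalars and fermions, that as $m\to0$ at fixed $k$ the result tends to the one obtained by freezing the mass at $M_3=M(\phi_3)$. We call this the \emph{prompt} yield. Later production, from a zero crossing of the mass or from decay of the condensate, is contained in (\ref{ODE}) but not in the closed forms below.

With the mass frozen, the outgoing modes are plane waves with $p_3=\frac12\mu_3e^{y_3}$ and $q_3=\frac12\mu_3e^{-y_3}$. Let $\cB$ be the overlap of an incoming mode with an outgoing negative-frequency mode. Our modes have norm $4\pi\delta(y-y')$, so
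\be\label{Wdef}
\frac{dN}{dA\,dy\,dy_3}=\int\!\frac{d^2k}{(2\pi)^2}\,\frac{W}{4\pi^2},\qquad W\equiv\tfrac14|\cB|^2 .
\ee
Write $Q_i=M_i+ik$, so that $\mu_i=|Q_i|$ and, by (\ref{zeta}), $e^a=\mu_*/\mu_3$. We also define
\be
\delta=y-y_3+\ln\frac{\mu_1}{\mu_2},\qquad C=\cosh\delta+\cosh a,\qquad r_1=\frac{p'}{p'+p_3},\quad r_2=\frac{q'}{q'+q_3}.
\ee
Then $p'/p_3=e^{a+\delta}$ and $q'/q_3=e^{a-\delta}$, which gives
\be\label{rr}
r_1+r_2=1+\frac{\sinh a}{C},\qquad r_1r_2=\frac{e^a}{2C}.
\ee
We will need two integrals, the second obtained by differentiating the first:
\be\label{ints}
\int_{-\infty}^\infty\frac{d\delta}{C}=\frac{2a}{\sinh a},\qquad
\int_{-\infty}^\infty\frac{d\delta}{C^2}=\frac{2(a\coth a-1)}{\sinh^2a}.
\ee

\subsection{Scalars}

The Klein--Gordon product is conserved, so we evaluate it on the two rays that bound wedge~3. Outgoing wave packets decay along these rays, which fixes the prescription at infinity. The ray $w=0$ contributes $(p'-p_3)\int_0^\infty du\,e^{-i(p'+p_3)u}$, and the other ray is analogous. Up to a phase,
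\be\label{B0}
\cB=\frac{p'-p_3}{p'+p_3}+\frac{q'-q_3}{q'+q_3}=2(r_1+r_2-1),\qquad
\boxed{\,W_0=\frac{\sinh^2a}{C^2}\,}.
\ee
Integrating over $\delta$ gives $n_0$ in (\ref{main}). At large $|a|$ it grows only as the logarithm of the mass ratio.

\subsection{Fermions}

Take a Dirac fermion with real mass $M(\phi)$, and put $k$ along $x$. The matrix $i\alpha_z\alpha_x\gamma^0$ commutes with the Dirac Hamiltonian. In one of its two eigenspaces, the components with $\alpha_z=\pm1$ obey
\be\label{Dirac}
2i\partial_w\psi_+=Q\,\psi_-,\qquad 2i\partial_u\psi_-=\bar Q\,\psi_+ .
\ee
The other eigenspace has $k\to-k$. A normalized positive-frequency wave is
\be\label{spinor}
(\psi_+,\psi_-)=\Big(\sqrt{2p}\,\frac{Q}{\mu},\ \sqrt{2q}\Big)e^{-i(pu+qw)} .
\ee
For negative frequency, the exponent and $\psi_+$ change sign.

By (\ref{Dirac}), $\psi_-$ is continuous across $u=0$ and $\psi_+$ across $w=0$. In each bubble the other component then follows algebraically. The data entering wedge~3 are
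\be
\psi_+\big|_{w=0}=\sqrt{2p'}\,\frac{Q_1}{\mu_1}\,e^{-ip'u},\qquad
\psi_-\big|_{u=0}=\sqrt{2q'}\,\frac{\bar Q_2Q_0}{\mu_2\mu_0}\,e^{-iq'w}.
\ee
Up to a common phase, they are the data of a wave (\ref{spinor}) with
\be
Q_*=\frac{Q_1Q_2}{Q_0}.
\ee
This is the fermionic version of (\ref{mustar}). For a general potential, set $\psi_\pm=\tau^{-1/2}e^{(i\nu\pm1/2)\eta}f_\pm(\tau)$. Then (\ref{ODE}) is replaced by
\be\label{ODEf}
i\dot f=\begin{pmatrix}\nu/\tau&Q(\tau)\\ \bar Q(\tau)&-\nu/\tau\end{pmatrix}f ,
\ee
with $f$ matched at $\tau\to0$ to the positive-frequency solution for constant $Q_*$.

For a frozen mass we use the inner product $\int du\,\psi_+^{\prime*}\psi_++\int dw\,\psi_-^{\prime*}\psi_-$ on the cone. Up to a phase,
\be
\cB=\frac{2\sqrt{q'q_3}}{q'+q_3}-e^{ib}\,\frac{2\sqrt{p'p_3}}{p'+p_3}
=\frac{1}{\cosh\frac{\delta-a}{2}}-\frac{e^{ib}}{\cosh\frac{\delta+a}{2}},
\ee
and hence
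\be\label{Wf}
\boxed{\,W_{1/2}=\frac{\cosh a-\cos b}{C}-\frac{\sinh^2a}{C^2}\,}.
\ee
This is even in $b$, so it holds for each of the four particle and antiparticle states. Integrating gives $n_{1/2}$ in (\ref{main}). Pauli blocking is included: $n_{1/2}\le1/\pi^2$ at any coupling.

\subsection{Vector Bosons}

Now let the transition give a mass $M=g\phi$ to an Abelian gauge field $V_\mu$. We write the Higgs field as $(\phi+iG)/\sqrt2$ and take the two bubbles to have the same phase. We drop the mass term $U'/\phi=O(m^2)$ of $G$ and freeze $\phi$ in wedge~3. Both steps are exact for a flat potential and otherwise assume $\mu_i\gg m$. By (\ref{free}), the mass jumps are
\be
D_1=M_1-M_0=M_3-M_2,\qquad D_2=M_2-M_0=M_3-M_1,\qquad \zeta-1=\frac{D_1D_2}{Q_0Q_3}.
\ee

The polarization orthogonal to both $k$ and the collision axis obeys (\ref{KG}) and contributes $W_0$. For the other two, take $G,V_u,V_w\propto\sin kx$ and $V_x\propto\cos kx$. Introduce the two-component vectors $\vec X=(G,V_x)$, $\vec Q=(M,k)$ and $\vec D_2=(D_2,0)$. With $\alpha,\beta\in\{u,w\}$, the quadratic Lagrangian is
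\be
\mathcal L=-\tfrac14F_{\alpha\beta}F^{\alpha\beta}+\tfrac12(\partial_\alpha\vec X-\vec QV_\alpha)^2+V^\alpha\vec X\cdot\partial_\alpha\vec Q-\tfrac12(\vec Q\times\vec X)^2 .
\ee
In the gauge $V_w=0$, define $j=2\partial_wV_u+\vec Q\cdot\vec X$. The field equations become
\be\label{veq}
\partial_wj=2\vec X\cdot\partial_w\vec Q,\qquad
(4\partial_u\partial_w+\mu^2)\vec X=j\,\vec Q+4V_u\,\partial_w\vec Q .
\ee
Within each wedge, the two physical polarizations are the canonical free fields
\be
\vec Z=\vec X-j\,\vec P,\qquad \vec P\equiv\vec Q/\mu^2 .
\ee
They are gauge invariant, because $\vec Q\times\vec Z=\vec Q\times\vec X$ and $\vec Q\cdot\vec Z=2F_{uw}$.

Eq.~(\ref{veq}) contains no $\partial_u\vec Q$, so $\vec X$ and $j$ are continuous across $u=0$. For $w<0$ we have $j=0$. There $\vec X$ is a polarization vector $\vec\epsilon$ times the scalar mode of Section~2.2, and $V_u=\vec Q\cdot\vec X/(2iq)$.

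Inside the wall at $w=0$, $V_u$ is independent of $w$, and (\ref{veq}) reduces to $\partial_u\partial_w\vec X=V_u\partial_w\vec Q$. Free passage makes $\partial_w\vec Q$ independent of $u$. Thus $\partial_w\vec X=\Lambda\,\partial_w\vec Q$, where
\be
\Lambda(u)=\int_{-\infty}^uV_u\,du=2\vec\epsilon\cdot
\begin{cases}\vec P_0\,e^{-ipu},&u<0,\\ \vec P_1\,e^{-ip'u}+\vec P_0-\vec P_1,&u>0.\end{cases}
\ee
Integrating through the wall gives
\be\label{jump}
\vec X^{+}=\vec X^{-}+\Lambda\vec D_2,\qquad j^+=2\vec D_2\cdot\vec X^{-}+D_2^2\Lambda .
\ee
Let $R_i=1-2\vec Q_i\vec P_i^{\,T}$ be the reflection that reverses $\vec Q_i$, and label the two sides of the wall by $\mp$. For the oscillating terms $\Lambda=2\vec P_-\cdot\vec X^-$. Then (\ref{jump}) reads $\vec X^+=R_-\vec X^-+\Lambda\vec Q_+$ and $j^+=\mu_+^2\Lambda+2\vec Q_+\cdot R_-\vec X^-$, so that $\vec Z^+=R_+R_-\vec X^-$.

Two constant terms remain. One comes from the constant in $\Lambda$, and the other from the change of $\vec P$ across $u=0$. The data entering wedge~3 are therefore
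\be
\vec Z\big|_{w=0}=(O_1e^{-ip'u}+K_1)\vec\epsilon,\qquad
\vec Z\big|_{u=0}=(O_2e^{-iq'w}+K_2)\vec\epsilon,
\ee
with $O_1=R_3R_1$, $O_2=R_2R_0$ and
\be
K_1=2(\vec D_2-D_2^2\vec P_3)(\vec P_0-\vec P_1)^T,\qquad
K_2=2(\vec P_2-\vec P_3)(\vec D_2+D_2^2\vec P_0)^T .
\ee
They agree at the corner, where $Z_c\equiv O_1+K_1=O_2+K_2$. A constant enters (\ref{B0}) as a wave with $p'=0$ or $q'=0$, so the matrix of amplitudes is
\be\label{Bv}
\cB=2\,(r_1O_1+r_2O_2-Z_c).
\ee

To square it, identify two-component vectors with complex numbers. Then $\vec P_i=1/\bar Q_i$, and $R_iR_j$ is multiplication by $Q_i\bar Q_j/(\bar Q_iQ_j)$. The four vectors in $K_1$ and $K_2$ are, in order,
\[
\frac{D_2\bar Q_1}{\bar Q_3},\qquad \frac{D_1}{\bar Q_0\bar Q_1},\qquad \frac{D_1}{\bar Q_2\bar Q_3},\qquad \frac{D_2\bar Q_2}{\bar Q_0}.
\]
It follows that, for $i=1,2$,
\be
\tr O_1^TO_2=2\cos2b,\qquad \tr O_i^TK_i=2\,\mathrm{Re}(\zeta-1),\qquad \tr K_i^TK_i=4|\zeta-1|^2 .
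\ee
We insert these traces and (\ref{rr}) into $\frac14\tr\cB^T\cB$ and add $W_0$. The sum over the three polarizations is
\be\label{W1}
\boxed{\,W_1=4|\zeta-1|^2-\frac{4}{C}\Big[(e^a\cos b-1)\sinh a+e^a\sin^2b\Big]+\frac{3\sinh^2a}{C^2}\,}.
\ee
The first term does not fall with $\delta$, so both rapidities in (\ref{Wdef}) range over the whole plateau. The leading term of the total yield is
\be\label{NV}
\frac{N_V}{A}\simeq\frac{Y^2D_1^2D_2^2}{4\pi^3}\int\frac{dk^2}{\mu_0^2\mu_3^2}
=\frac{Y^2D_1^2D_2^2}{4\pi^3}\,\frac{\ln(M_3^2/M_0^2)}{M_3^2-M_0^2}.
\ee

\subsection{Comparison with Earlier Approximations}

For walls with field jump $\Delta\phi$, the parton model \cite{GPS} gives $(\Delta\phi)^4\pi^{-2}\int Y\sigma\,d\chi/\chi$ events per unit area. Here $\sigma$ is the cross section of two wall quanta with invariant mass squared $\chi$. Using $\chi=2\mu^2(1+\cosh\delta)$ and $d\chi\,d\hat t=\chi\,dk^2d\delta$, this is (\ref{Wdef}) with $W=(\Delta\phi)^4|\cM|^2/\chi^2$.

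Take a mass linear in $\phi$, equal to $M$ in both bubbles, with jump $D=g\Delta\phi$. To lowest order $a+ib=D^2/(M+ik)^2$. Setting $\varrho=(M^2-k^2)/\mu^2$, our three spectra correspond to
\be\label{tree}
|\cM_0|^2=4g^4\varrho^2,\quad
\sum|\cM_{1/2}|^2=2g^4\Big(\frac{\chi}{\mu^2}-4\varrho^2\Big),\quad
\sum|\cM_1|^2=4g^4\Big(\frac{\chi^2}{\mu^4}-\frac{2\chi}{\mu^2}+3\varrho^2\Big).
\ee
These are the squared tree amplitudes for two massless $\phi$ quanta. For example, as $M\to0$ the last one becomes $4g^4(\chi/k^2-1)^2+8g^4$, the sum of the Goldstone-pair and photon-pair amplitudes squared of scalar QED.

The parton model is thus the first term in $D^2/M^2$. Table~\ref{tab} shows what happens outside that regime.
\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & parton model & all orders\\
\hline
scalar, $M_0=0$ & $1/9$ & $0.104$\\
fermion, $M_0=0$ & $7/18$ & $0.454$\\
fermion, $|M|\ll|D|$ & $7D^2/(18M^2)$ & $(\pi^2-4)/16$\\
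\hline
\end{tabular}
\caption{Prompt $dN/dA\,dy$ per state, in units of $D^2/8\pi^3$ (Appendix~B). The parton model is evaluated with the true-vacuum mass $M$.}
\label{tab}
\end{table}

When the whole mass comes from the transition, the correction is $-6\%$ for scalars and $+17\%$ for fermions, even though no small parameter is present. When the jump is much larger than the final mass, the parton model overestimates the fermion yield by a factor of order $D^2/M^2$.

For gauge bosons with $M_0=0$, the integral in (\ref{NV}) is infrared sensitive, which the tree-level rate does not show. The modes with $k>k_{\min}$, for $m\ll k_{\min}\ll M$, give $\frac12\ln(2M/k_{\min})$ times the full parton result.

The result of \cite{AJ} appears in the first correction to the frozen mass. For scalars, Appendix~A gives the asymptotic expansion
\be\label{corr}
|\cB_\nu|\simeq\left|\frac{\sin\nu a_\nu}{\sinh\pi\nu}\right|,\qquad
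a_\nu=a-\frac{1+\nu^2}{12\mu_3^4}\,\Big[U'\,\frac{dM^2}{d\phi}\Big]_{\phi_3}.
\ee
If $M^2$ is linear in $\phi$, then $a$ vanishes at first order in the coupling. What remains is the rapidity transform of the tail $\tilde\phi=-2U'(\phi_3)/\chi^2$ found in \cite{AJ}. The term $a$ dominates once $|M_1^2-M_0^2|\gg m^2$.

\section{Production via the Higgs Portal}

\subsection{A Sum Rule for the Rate}

The DM candidates of \cite{FN} are much heavier than the EW scale. Their mass jumps are small, so the lowest order in the wall field is adequate. In return we can allow an arbitrary heavy sector, coupled through
\be
\mathcal L\supset-|H|^2\,\mathcal O,\qquad \Pi(p^2)=i\int d^4x\,e^{ipx}\langle T\,\mathcal O(x)\mathcal O(0)\rangle .
\ee
We work at leading order in this coupling and to all orders in the couplings within the heavy sector.

Let $v_T$ be the Higgs expectation value inside the bubbles and $S$ the wall profile, rising from $0$ to $1$. During the overlap $H=H_1S(u)+H_2S(w)$. Only the cross term in $|H|^2$ has timelike Fourier modes. Its coefficient is $2\,\mathrm{Re}\,H_1^\dagger H_2\equiv v_T^2\cos\theta$. For independent orientations on the vacuum three-sphere, $\langle\cos^2\theta\rangle=1/4$. With $P_\pm=\frac12\sqrt\chi\,e^{\pm y}$ and $F(P)=\int du\,S'(u)e^{iPu}$, the transform of $J=|H|^2$ is
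\be\label{Jt}
\tilde J=-\frac{2v_T^2\cos\theta}{\chi}\,F(P_+)F(P_-).
\ee
The later evolution of $J$ starts at order $m^2v_T^2\tau^2$ and adds $O(m^2v_T^2/\chi^2)$, as in \cite{AJ}. Eq.~(\ref{Jt}) therefore holds for elastic and inelastic collisions alike.

The number of events per unit area is $\int d\chi\,dy\,|\tilde J|^2\,\ImPi/4\pi^2$, that is
\be\label{events}
\frac{\mathcal N}{A}=\frac{v_T^4\cos^2\theta}{\pi^2}\int\frac{d\chi}{\chi^2}\,Y(\chi)\,\ImPi(\chi),\qquad
Y(\chi)=\int dy\,|F(P_+)F(P_-)|^2 .
\ee
For $\theta=0$ this is the parton formula of \cite{GPS}. For $S=\frac12[1+\tanh(\gamma u/l)]$ one has $F=x/\sinh x$ with $x=\pi lP/2\gamma$. Then $Y$ decreases with $\chi$, and $Y\simeq2\ln[2e\gamma/(\pi l\sqrt\chi)]$ for $\sqrt\chi\ll\gamma/l$.

On the plateau $F=1$, and the remaining integral is a dispersion integral. If $\Pi(\chi)/\chi\to0$ at infinity, as it does for a renormalizable portal, then
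\be\label{disp}
\frac1\pi\int\frac{d\chi}{\chi^2}\,\ImPi=\Pi'(0)\equiv\frac{\xi}{v^2},\qquad v=246\ \mathrm{GeV}.
\ee
Integrating out the heavy sector generates the operator $\frac12\Pi'(0)(\partial_\mu|H|^2)^2$. This rescales the Higgs kinetic term by $1+\xi$ and lowers all Higgs signal strengths by the fraction $\xi$ \cite{LRV,CEM}. We obtain the sum rule
\be\label{sumrule}
\boxed{\,\frac{d\mathcal N}{dA\,dy}=\frac{\xi}{\pi}\,\frac{v_T^4}{v^2}\cos^2\theta\,}.
\ee
The masses, spins and self-interactions of the heavy states enter only through $\xi$.

As an example, take the hidden $U(1)$ model of \cite{FN}. At tree level $\xi$ is the squared mixing angle between the Higgs and the hidden scalar. If that scalar is narrow and heavier than two vectors, the number of vectors is (\ref{sumrule}) times twice the branching ratio into them.

\subsection{Backreaction}

Each event carries energy $P_++P_-$. For $\sqrt\chi\ll\gamma/l$, Parseval's identity gives
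\be
\int dy\,(P_++P_-)|F(P_+)F(P_-)|^2=2\int_0^\infty dP\,|F|^2=2\pi\int du\,S'^2 .
\ee
The two walls carry $E_w/A=2v_T^2\int du\,S'^2$. The profile cancels in the ratio, and the fraction of the wall energy given to the heavy sector is
\be
\frac{\mathcal E}{E_w}=\xi\,\frac{v_T^2}{v^2}\cos^2\theta .
\ee
The measured signal strengths \cite{LHC} require $\xi\lesssim0.1$, barring cancellations against other new physics. Backreaction from the heavy sector is therefore small.

\section{Multi-TeV WIMPs and \textit{Baby-zillas}}

\subsection{A Bound from Unitarity}

Let the DM particle have mass $M_X$ and be stabilized by a symmetry under which $\mathcal O$ is neutral. Let $\rho(\chi)\le\ImPi$ be the part of the spectral function from final states that contain DM. It vanishes for $\chi<4M_X^2$.

At these energies $H$ consists of four effectively massless real scalars $h_i$. Each pair $h_ih_i$ produces DM in the $s$-wave, with cross section $\rho/\chi$. The singlet state $\frac12\sum_i|h_ih_i\rangle$ has twice the amplitude, and so has cross section $4\rho/\chi$. Unitarity limits the inelastic $s$-wave cross section of identical particles to $8\pi/\chi$. Hence
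\be\label{unit}
\rho(\chi)\le2\pi .
\ee

This identifies the origin of the large vector yield in \cite{FN}. The contact coupling $\mathcal O=\lambda_VV_\mu V^\mu$ gives $\rho\to\lambda_V^2\chi^2/(32\pi M_V^4)$. The integral (\ref{events}) is then dominated by $\sqrt\chi\sim\gamma/l$, whereas (\ref{unit}) already fails at $\chi\simeq8\pi M_V^2/\lambda_V$.

An event of invariant mass $\sqrt\chi$ contains at most $\sqrt\chi/M_X$ DM particles, including those from cascade decays. With $Y=Y(4M_X^2)$, Eqs.~(\ref{events}) and (\ref{unit}) give
\be\label{massbound}
\frac{M_XN_X}{A}\le\frac{v_T^4\cos^2\theta}{\pi^2}\,Y\int_{4M_X^2}^\infty\frac{2\pi\,d\chi}{\chi^{3/2}}
=\frac{2\,Y\,v_T^4\cos^2\theta}{\pi M_X}.
\ee

\subsection{The Relic Abundance}

Let $\beta^{-1}$ be the duration of the transition, $\mathcal H$ the Hubble rate, and $T$ the temperature after the transition. As in \cite{FN}, we take a collision area per unit volume $A/\mathcal V=3\beta/2$. The entropy density $s$ satisfies $\mathcal H/s=\sqrt{45/(\pi g_*)}/(TM_{\rm Pl})$. We use $g_*=100$, $M_{\rm Pl}=1.22\times10^{19}$ GeV and the observed value $\rho_{\rm DM}/s=4.4\times10^{-10}$ GeV. Then (\ref{massbound}) becomes
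\be\label{omega}
\frac{\Omega_X}{\Omega_{\rm DM}}\le0.15\,\langle\cos^2\theta\rangle\,
\frac{\rm TeV}{M_X}\Big(\frac{v_T}{246\,{\rm GeV}}\Big)^4\,\frac{100\,{\rm GeV}}{T}\;
\frac{\beta/\mathcal H}{10^3}\;\frac{Y}{60}\;\frac{A/\mathcal V}{1.5\,\beta}.
\ee

Ref.~\cite{FN} considers $T\ge50$ GeV, $\beta/\mathcal H\le10^3$, $l\ge0.1$ GeV$^{-1}$ and $\gamma\le10^{15}$. For $M_X\ge1$ TeV this implies $Y<60$. Friction from transition radiation \cite{BM17} lowers $\gamma$ and only strengthens the bound. In the most favorable corner of this range, with aligned bubbles and $v_T=v$,
\be
\frac{\Omega_X}{\Omega_{\rm DM}}\le0.3\,\frac{\rm TeV}{M_X}.
\ee
Random orientations lower this by a factor of four.

The multi-TeV scenario of \cite{FN} needs an initial abundance above the observed one, which annihilations then reduce. Direct production cannot provide it. For baby-zillas the bound is $3\times10^{-4}$ at $M_X=10^6$ GeV and $3\times10^{-6}$ at $10^8$ GeV.

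The bound applies to direct production through the portal. It does not constrain production by plasma particles crossing a wall \cite{AVY}, by colliding particle shells \cite{BDGS}, or during the later thermalization of energetic particles \cite{Yamada}.

\section{Conclusions}

We have solved for particle production in ultrarelativistic bubble collisions to all orders in the classical wall field. A scalar or fermion enters the future of the collision in the vacuum of an effective complex mass $Q_1Q_2/Q_0$. This reduces the problem, for any potential, to an ordinary differential equation. For heavy particles the spectra are (\ref{B0}), (\ref{Wf}) and (\ref{W1}). They reproduce the parton model at lowest order and supply the multiple-scattering corrections to its leading logarithm.

For the Higgs portal, the event rate and the energy loss of the walls are fixed by the shift of the Higgs couplings. At leading order in the portal, unitarity excludes direct production as the origin of the multi-TeV WIMPs and baby-zillas of \cite{FN}, whatever the heavy sector.

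We have not treated gauge bosons for bubbles with different phases or for non-Abelian groups. Nor have we determined the infrared cutoff of (\ref{NV}) when $M_0=0$, or included radiative corrections, which may be enhanced by powers of $Y$.

\appendix

\section{Evolution of the Mass after the Collision}

\subsection{The Adiabatic Limit}

Assume that the mass is a fixed smooth function of $m\tau$, with zero slope at the origin, and that its first two derivatives decay exponentially. The last condition models the damping of the condensate, which (\ref{trap}) omits. We show that as $m\to0$ at fixed $k>0$, (\ref{nexact}) tends to its frozen-mass value, for both scalars and fermions. Let $\tau_1=(\mu_3m)^{-1/2}$.

For $\tau<\tau_1$, expand the solution in the modes of constant mass $M_3$. For fermions the coefficients change at a rate at most $|Q-Q_3|$. For scalars the relative rate is at most $2\tau|h_\nu|^2|\mu^2-\mu_3^2|$, and Nicholson's formula gives
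\be
|h_\nu(x)|^2=\frac2\pi\int_0^\infty K_0(2x\sinh t)\cos2\nu t\,dt\le\frac1{2x}.
\ee
In both cases the total change is $O(\mu m^2\tau_1^3)=O(\sqrt{m/\mu})$, uniformly in $\nu$.

For $\tau>\tau_1$, use the instantaneous basis with frequency $\omega=\sqrt{\mu^2+\nu^2/\tau^2}$. Its coefficients obey
\be
\dot\cB=\Gamma e^{-2i\int\omega}\cA,\qquad \dot\cA=\pm\Gamma^*e^{2i\int\omega}\cB,\qquad |\cA|^2\mp|\cB|^2=1 .
\ee
The upper sign is for scalars, with $\Gamma=\frac12\partial_\tau\ln(\tau\omega)$. For fermions, $|\Gamma|$ is half the angular velocity of the unit vector $(M,k,\nu/\tau)/\omega$. One integration by parts bounds the change of $\cB$ by $I(\tau_1)\sup(|\cA|+|\cB|)$, where
\be
I(\tau_1)=\sup_{\tau>\tau_1}\Big|\frac\Gamma\omega\Big|+\int_{\tau_1}^\infty d\tau\left(\Big|\partial_\tau\frac\Gamma\omega\Big|+\frac{|\Gamma|^2}{\omega}\right).
\ee
Since $\tau\dot M$ and $\tau^2\ddot M$ are bounded uniformly in $m$, both $\tau\Gamma$ and $\tau\partial_\tau(\tau\Gamma)$ are $O(\mu/\omega)$. The integrand is then $O(\mu/(\nu^2+\mu^2\tau^2))$, and $|\Gamma/\omega|$ is at most of order $\tau$ times this. Hence $I(\tau_1)=O(1/\mu\tau_1)$. The same estimate holds for the frozen mass, so the two final values of $|\cB_\nu|$ differ by $O(\sqrt{m/\mu})$, uniformly in $\nu$.

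For large $|\nu|$ the same estimates give $I(0)=O(1/|\nu|)$, uniformly in $m$. Applied to the constant mass $Q_*$, this shows that the initial coefficient is $O(1/|\nu|)$. Applied to the true evolution, it then gives $|\cB_\nu|=O(1/|\nu|)$. Dominated convergence in (\ref{nexact}) completes the argument.

\subsection{The First Correction}

The Fourier transform of (\ref{B0}) in $\delta$ gives $|\cB_\nu|=|\sin\nu a/\sinh\pi\nu|$. By (\ref{trap}), $\mu^2=\mu_3^2+c\tau^2+\dots$, with $c=-\frac14U'\,dM^2/d\phi$ evaluated at $\phi_3$. Set $x=\mu_3\tau$. Substitution shows that
\be
f=h_\nu+\frac{c}{6\mu_3^4}\Big\{\big[x^2-2(1+\nu^2)\big]\,x\,h_\nu'-x^2h_\nu\Big\}
\ee
solves the differential equation in (\ref{ODE}) to first order in $c$. It has no negative-frequency part at large $x$, so it is the adiabatic outgoing mode to this order. As $x\to0$ it equals $h_\nu$ with $\mu_3$ replaced by $\mu_3[1-c(1+\nu^2)/3\mu_3^4]$. The coefficient $\cB_\nu$ is a conserved Wronskian, which we may evaluate at $\tau\to0$. This shifts $a$ by $c(1+\nu^2)/3\mu_3^4$ and gives (\ref{corr}). It is the first term of an asymptotic expansion, and we do not bound the remainder.

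\section{Transverse Momentum Integrals}

The entries of Table~\ref{tab} are $I=\int_0^\infty dx\,2\pi^2n$, with $x=k^2/D^2$. At lowest order $2\pi^2n_0=a^2/3$ and $2\pi^2n_{1/2}=a^2/6+b^2/2$. Changing variable to $M^2/\mu^2$ gives $I_0=D^2/(9M^2)$ and $I_{1/2}=7D^2/(18M^2)$.

For masses $(M_0,M_1,M_2,M_3)=(0,D,D,2D)$, let $L=-2a=\ln[x(x+4)/(x+1)^2]$. Then
\be
2\pi^2n_{1/2}=1-\Big(\frac x2+\frac74+\frac{7/8}{x-1/2}\Big)L,\qquad
2\pi^2(n_0+n_{1/2})=\frac{L}{4(x-1/2)} .
\ee
The only non-elementary integral is
\be
\kappa=\int_0^\infty\frac{L\,dx}{x-1/2}=4\ln2\,\ln3+\mathrm{Li}_2(-8)-2\,\mathrm{Li}_2(-2)\simeq2.2338 .
\ee
We find $I_{1/2}=6\ln2-\frac74-\frac78\kappa\simeq0.454$ and $I_0=\frac14\kappa-I_{1/2}\simeq0.104$.

For masses $(-D,0,0,D)$ we have $\zeta=x/(1+x)$. With $t=1+2x$,
\be
I_{1/2}=\frac12\int_1^\infty dt\Big(1-\frac{t^2-1}{2t}\ln\frac{t+1}{t-1}\Big)
=\sum_{j\ge1}\frac{1}{(2j-1)^2(2j+1)}=\frac{\pi^2-4}{16}.
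\ee

\end{document}
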